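\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniqueness of the Steady State in Ideal Multicomponent Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard model of a distillation column is a chain of {\em equilibrium
stages} with prescribed liquid and vapor flows. For mixtures of two components,
Rosenbrock proved in the early 1960s that this model has a single steady state.
With three or more components there can be several, as examples with azeotropic
mixtures show. For {\em ideal} mixtures uniqueness is routinely assumed in design
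and simulation, but the known proofs cover only two components, a single stage,
or limiting regimes.

We prove that a column with one feed and an ideal mixture has exactly one steady
state, for any number of components, any number of stages, and any internal
flows. The result covers constant relative volatilities, and Raoult's law with
non-crossing Clausius--Clapeyron vapor pressure curves. It also allows several
feeds, if the heavier ones enter higher up. Some such condition is needed: we
construct a column with constant relative volatilities and two feeds that has
more than one steady state. Finally, with one feed and constant relative
volatilities, we show that the yield of the light components is a monotone and
non-expanding function of the vapor flows. In particular, a prescribed split
determines the reflux and the boilup.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
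This paper asks whether the feed and the flows of a distillation column
determine what comes out of it. We study the question in the model used
throughout the design and control literature~\cite{Skogestad97}. Liquid runs down
a chain of stages and vapor rises. The two streams that leave a stage are in
equilibrium, and every component is conserved. The total flows are prescribed,
most often through the assumption of {\em constant molar overflow}.

The answer matters in practice. If there are two steady states, a disturbance can
move a plant from one to the other, and a simulator can return either of them.
For binary mixtures this cannot happen~\cite{Rosenbrock63}. The reason is that a
binary composition is a single number, and enriching one stage can only enrich
its neighbors. With three components there is no such order. A component of
middle volatility behaves as a heavy one near the top and as a light one near the
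bottom, and it can accumulate in between. Indeed, uniqueness fails for some
azeotropic ternary mixtures~\cite{BMRM93}.

This leaves the basic multicomponent case, that of ideal mixtures. Its equations
have been solved numerically since the 1930s~\cite{ThieleG33}. As far as we know,
it has remained open whether their solution is unique, even for one feed,
constant molar overflow and constant relative volatilities.

\paragraph{Our results}
We show that the solution is unique (Theorem~\ref{thm:main}). There is no
restriction on the numbers of components and stages, on the position or
composition of the feed, or on the flows. Besides constant relative volatilities,
we allow equilibrium ratios of Clausius--Clapeyron form, with different heats of
vaporization and a pressure that varies along the column. We also allow several
feeds, provided that they are {\em ordered}: a feed that enters higher is
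relatively richer in the heavier components. (The definitions are in
Section~\ref{sec:prelim}.)

The proof recovers an order that is not visible in the compositions. Take the
stage temperatures as unknowns and the vapor flows as equations. The Jacobian is
then positive on and below the diagonal and negative above it, which does not fix
the sign of its determinant. We instead describe a change of temperatures by $N$
other numbers, the $k$th being the effect of stages $1,\dots,k$ on the distillate
rate. In these coordinates all off-diagonal entries are nonpositive and all row
sums are at least $1$. So the linearized equations form a monotone contraction,
and the determinant is positive. A degree argument turns this local fact into
uniqueness.

The same structure describes how the column responds to its flows. For constant
relative volatilities, the amount of the $i$ lightest components in the
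distillate increases with every vapor flow, and is $1$-Lipschitz in the maximum
norm (Theorem~\ref{thm:response}). This proves the rule that more reflux gives a
sharper split, at every cut between components.

The condition on the feeds cannot be dropped. We construct a column with nine
stages, four components of constant relative volatility and two feeds that has
more than one steady state (Theorem~\ref{thm:example}). Its flows vary from stage
to stage, so it needs intermediate heat exchangers. We do not know whether there
is a two-feed example without them. We also do not treat side draws, and we make
no claim about dynamic stability.

\paragraph{Related work}
Rosenbrock~\cite{Rosenbrock63} proved uniqueness and global stability for binary
columns with constant molar overflow. Doherty and Perkins~\cite{DohertyP82}
studied the question for homogeneous mixtures in general. They settled it for
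binary columns and for a single stage with any number of components, which leaves
the case of many components and many stages. The single stage was studied further
by Rouchon and Creff~\cite{RouchonC93}. Sridhar and Lucia proved uniqueness for
binary columns with energy balances under certain
specifications~\cite{SridharL89}, and for multicomponent columns whose
temperature and pressure profiles are prescribed~\cite{SridharL90}. In our
problem the temperatures are the unknowns.

For constant relative volatilities, Underwood~\cite{Underwood48} and Acrivos and
Amundson~\cite{AcrivosA55} solved the stage recursion within a section of the
column. For a finite column this leaves nonlinear equations for the product
compositions. Infinitely long columns are better understood, through Underwood's
theory of minimum reflux and the analysis of infinite reflux in~\cite{BMRM93}.

Multiple steady states are known to arise from azeotropes~\cite{BMRM93}, from
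purity specifications in interlinked columns~\cite{ChavezSW86}, and from energy
balances or flows specified by mass~\cite{JacobsenS91}. The last two of these
causes act even in ideal binary columns. None of them is present in our example.

Our tools are classical. Solving the linear component balances at trial
temperatures goes back to Thiele and Geddes~\cite{ThieleG33}, and we write the
solution in the language of electrical networks~\cite{DoyleS84}. The passage from
monotonicity and strict sub-homogeneity to contraction belongs to nonlinear
Perron--Frobenius theory~\cite{LemmensN12}. Dvijotham, Rabani and
Schulman~\cite{DRS16} apply it to markets with gross substitutes. We use its
linear form, Lemma~\ref{lm:contraction}. The new steps are
Lemmas~\ref{lm:ratio} and~\ref{lm:factor}, which show that a column has this
structure.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The column model}
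A column has $N$ stages, numbered from the bottom, and separates $n$ components.
Component $i$ is fed to stage $j$ at rate $f_{ij}\ge0$, and every component is
fed somewhere. Let $F_j=\sum_i f_{ij}$. Stage $j$ sends liquid down at rate
$L_j>0$ and vapor up at rate $V_j>0$. These flows are given, and they satisfy
\begin{equation}\label{eq:total}
L_j+V_j=L_{j+1}+V_{j-1}+F_j\qquad(1\le j\le N),
\end{equation}
where $L_{N+1}=V_0=0$. The products are the {\em bottoms} $L_1$ and the
{\em distillate} $V_N$.

Each stage has a parameter $\tau_j\in\RR$ that plays the role of its temperature.
The mixture is described by {\em equilibrium ratios} $K_{ij}(\tau_j)>0$.

\begin{definition}[steady state]
A steady state consists of $\tau\in\RR^N$ and, for each stage $j$, probability
vectors $(x_{ij})_i$ and $(y_{ij})_i$, such that for all $i$ and $j$,
\[
L_jx_{ij}+V_jy_{ij}=L_{j+1}x_{i,j+1}+V_{j-1}y_{i,j-1}+f_{ij},
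\qquad y_{ij}=K_{ij}(\tau_j)\,x_{ij}.
\]
\end{definition}

The {\em classical column} has one feed and constant molar overflow. This means
that the internal flows are constant on either side of the feed, and the liquid
and vapor parts of the feed join the respective streams. All flows are then
determined by the {\em reflux} $L_N$ and the {\em boilup} $V_1$. Stage $1$ is the
reboiler and stage $N$ is a partial condenser.\footnote{A total condenser gives
the same equations, with stage $N$ the top tray and $V_N$ the net distillate
rate, because the reflux has the composition of the vapor that leaves that tray.}
Other flow profiles correspond to heat exchangers on intermediate stages.

\paragraph{Mixtures and feeds}
We number the components from the lightest to the heaviest.

\begin{definition}[ideal mixture]
Suppose that $K_{ij}(\tau)=a_{ij}e^{\beta_i\tau}$ with $a_{ij},\beta_i>0$. The
{\em boiling range} $I_j$ of stage $j$ is the smallest closed interval that
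contains the roots of the $n$ equations $K_{ij}(\tau)=1$. The mixture is
{\em ideal} if $K_{1j}\ge K_{2j}\ge\dots\ge K_{nj}$ on $I_j$, for every $j$.
\end{definition}

{\em Constant relative volatilities} $\alpha_1\ge\dots\ge\alpha_n$ are the case
$a_{ij}=\alpha_i$, $\beta_i=1$. Equilibrium then reads
$y_{ij}=\alpha_ix_{ij}/\sum_k\alpha_kx_{kj}$. Raoult's law with
Clausius--Clapeyron vapor pressures gives $K_{ij}=e^{A_i-B_i/T}/p_j$ at
temperature $T$ and stage pressure $p_j$. This is the case $\tau=-1/T$,
$\beta_i=B_i$, and the definition asks that the vapor pressure curves do not
cross in the range of the boiling points. Antoine's equation with a common third
constant is covered in the same way.

\begin{definition}[ordered feeds]
The feeds are {\em ordered} if $f_{ij}f_{i'j'}\ge f_{i'j}f_{ij'}$ whenever $i<i'$
and $j<j'$.
\end{definition}

A single feed is always ordered, since both sides vanish. So is a feed that is
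divided among several stages. One may also add the pure heaviest component above
the main feed as a solvent, or the pure lightest component below it as a
stripping agent.

\paragraph{Contraction and degree}
We write $\one$ for the all-ones vector. Inequalities between vectors or matrices
are meant entrywise.

\begin{lemma}\label{lm:contraction}
Let $C$ be a square matrix whose off-diagonal entries are nonpositive and whose
row sums are at least $1$. Then $\det C>0$, the matrix $C^{-1}$ is nonnegative
with positive diagonal, and $C^{-1}\one\le\one$.
\end{lemma}

\begin{proof}
Let $c\ge1$ be the largest diagonal entry, and put $A=I-C/c$. Then $A\ge0$ and
$A\one\le(1-1/c)\one$. So $z\mapsto Az$ is monotone and shrinks constant shifts,
which makes it a contraction in the maximum norm. Hence $I-sA$ is invertible for
all $s\in[0,1]$, and $\det(I-A)>0$ by continuity. Also
$C^{-1}=c^{-1}\sum_{m\ge0}A^m\ge c^{-1}I$. Applying $C^{-1}$ to $\one\le C\one$
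gives the last claim.
\end{proof}

We use two properties of the Brouwer degree~\cite[Chapter~1]{Deimling85}. Let
$\Omega\subset\RR^N$ be bounded and open. First, $\deg(\Phi,\Omega,0)$ is constant
along a continuous family of maps $\Phi$ that have no zeros on $\partial\Omega$.
Second, if such a map is smooth and its Jacobian is invertible at each zero in
$\Omega$, then these zeros are finite in number, and the degree is the sum of the
signs of their Jacobian determinants.

\section{Flows at Fixed Temperatures}\label{sec:fixed}

\paragraph{A single component}
Let $l_{ij}=L_jx_{ij}$ and $v_{ij}=V_jy_{ij}$ be the flows of component $i$, and
let
\begin{equation}\label{eq:strip}
S_{ij}=\frac{V_j}{L_j}\,K_{ij}(\tau_j)
\end{equation}
be its {\em stripping factors}. Once these are fixed, the components decouple.
Dropping the index $i$, each of them satisfies the linear system
\begin{equation}\label{eq:linear}
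l_j+v_j=l_{j+1}+v_{j-1}+f_j,\qquad v_j=S_jl_j,\qquad l_{N+1}=v_0=0.
\end{equation}
Define positive numbers $r_0,\dots,r_N$ by $r_{k-1}=S_kr_k$ and $\sum_kr_k=1$.
Put $h_j=r_0+\dots+r_{j-1}$, so that $h_0=0$ and $h_{N+1}=1$. One may think of
the $r_k$ as resistors in series, and of $h_j$ as the probability that a molecule
on stage $j$ ends up in the distillate. For $1\le j\le N$ we also put
\begin{equation}\label{eq:PQ}
P_j=\frac{h_j}{r_j}=\sum_{m=1}^{j}S_m\cdots S_j,\qquad
Q_j=\frac{1-h_j}{r_j}=1+\sum_{m=j+1}^{N}\frac{1}{S_{j+1}\cdots S_m}.
\end{equation}

\begin{lemma}\label{lm:green}
For any real $f_1,\dots,f_N$, the system~\eqref{eq:linear} has the unique
solution $v_j=u_j/r_j$, $l_j=u_j/r_{j-1}$, where
\[
u_j=\sum_{m=1}^N G_{jm}f_m,\qquad
G_{jm}=h_{\min(j,m)}\bigl(1-h_{\max(j,m)}\bigr).
\]
In particular, all flows are positive if $f\ge0$ and $f\ne0$.
\end{lemma}

\begin{proof}
Substitute $u_j=r_jv_j=r_{j-1}l_j$ and $u_0=u_{N+1}=0$. The system becomes
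\[
\frac{u_j-u_{j-1}}{r_{j-1}}-\frac{u_{j+1}-u_j}{r_j}=f_j .
\]
If $f=0$, all the slopes $(u_{j+1}-u_j)/r_j$ are equal, and the boundary values
force $u=0$. This gives uniqueness. The sequence $j\mapsto G_{jm}$ vanishes at
$0$ and $N+1$. It has slope $1-h_m$ up to $m$ and slope $-h_m$ after $m$. So it
solves the system with a unit feed at $m$.
\end{proof}

\begin{lemma}\label{lm:derivative}
The solution of~\eqref{eq:linear} satisfies
\[
\frac{\partial v_j}{\partial\log S_k}=
\begin{cases}
\phantom{-}u_kQ_j & \text{if } k\le j,\\
-u_kP_j & \text{if } k>j.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let a prime denote the derivative, and put $\tilde v_j=S_jl_j'$. Then
$v_j'=\tilde v_j$ for $j\ne k$, and $v_k'=\tilde v_k+v_k$. So $(l',\tilde v)$
solves~\eqref{eq:linear} with feed $-v_k$ at stage $k$ and, if $k<N$, feed $v_k$
at stage $k+1$. Since $G_{j,N+1}=0$, Lemma~\ref{lm:green} gives
$\tilde v_j=v_k(G_{j,k+1}-G_{jk})/r_j$ in either case. The difference in
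parentheses is $r_k(1-h_j)$ for $j>k$, and $-r_kh_j$ for $j\le k$. This proves
the claim for $j\ne k$. For $j=k$ we get $v_k'=v_k(1-h_k)=u_kQ_k$.
\end{proof}

\paragraph{The temperature equations}
For $\tau\in\RR^N$, let $l_{ij}(\tau),v_{ij}(\tau)$ solve~\eqref{eq:linear} with
the stripping factors~\eqref{eq:strip}. Define a smooth map
$\Phi:\RR^N\to\RR^N$ by
\[
\Phi_j(\tau)=\sum_iv_{ij}(\tau)-V_j .
\]
By Lemma~\ref{lm:derivative}, its Jacobian is
\begin{equation}\label{eq:J}
J_{jk}=\sum_i\beta_iu_{ik}Q_{ij}\quad(k\le j),\qquad
J_{jk}=-\sum_i\beta_iu_{ik}P_{ij}\quad(k>j).
\end{equation}

\begin{lemma}\label{lm:zeros}
Steady states correspond one-to-one to zeros of $\Phi$. At a zero, the numbers
$K_{1j}(\tau_j),\dots,K_{nj}(\tau_j)$ are neither all below $1$ nor all above
$1$. In particular, $\tau_j\in I_j$.
\end{lemma}

\begin{proof}
A steady state is determined by $\tau$, by Lemma~\ref{lm:green}, and it satisfies
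$\Phi(\tau)=0$. Conversely, let $\Phi(\tau)=0$. Sum~\eqref{eq:linear} over $i$
and subtract~\eqref{eq:total}. This shows that $\sum_il_{ij}-L_j$ is the same for
$j=1,\dots,N+1$, and for $j=N+1$ it is zero. So $x_{ij}=l_{ij}/L_j$ and
$y_{ij}=v_{ij}/V_j$ form a steady state. The remaining claims follow from
$\sum_iK_{ij}(\tau_j)x_{ij}=1=\sum_ix_{ij}$.
\end{proof}

\section{Ordered Feeds}\label{sec:ordered}

We say that the stripping factors are {\em ordered} if
$S_{1j}\ge\dots\ge S_{nj}$ for every $j$, and {\em strictly ordered} if all these
inequalities are strict. For an ideal mixture they are ordered at every steady
state, by Lemma~\ref{lm:zeros}. In that case~\eqref{eq:PQ} shows that $P_{ij}$ is
nonincreasing in $i$ and $Q_{ij}$ is nondecreasing in $i$.

To each stage $k$ we attach a weight and a probability distribution on the
components:
\[
E_k=\sum_i\beta_iu_{ik}>0,\qquad \nu_k(i)=\beta_iu_{ik}/E_k .
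\]
We write $\avg{\nu_k}{g}=\sum_i\nu_k(i)g_i$. By~\eqref{eq:J} with $j=N$, heating
stage $k$ raises the distillate at rate $E_k$, and $\nu_k$ is the composition of
the extra distillate. The next lemma says that this composition gets
{\em heavier} as we move up the column.

\begin{lemma}\label{lm:ratio}
Suppose that the feeds and the stripping factors are ordered. Then for every
$k<N$ and every nondecreasing $g\in\RR^n$, we have
$\avg{\nu_{k+1}}{g}\ge\avg{\nu_k}{g}$. The inequality is strict if the stripping
factors are strictly ordered and $g$ is not constant.
\end{lemma}

\begin{proof}
We first show that $u_{i,k+1}/u_{ik}$ is nondecreasing in $i$. For a given
component and $1\le t<N$, let
\[
\gamma^+_t=\frac{h_{t+1}}{h_t}=1+\frac1{P_t},\qquad
\gamma^-_t=\frac{1-h_{t+1}}{1-h_t}=1-\frac1{Q_t}.
\]
Then $\gamma^+_t>1>\gamma^-_t>0$. Both numbers are nondecreasing in $i$, and they
are increasing in the strictly ordered case. By Lemma~\ref{lm:green},
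$u_k=G_{kk}(X+Y)$, where
\[
X=\sum_{m'>k}f_{m'}\prod_{t=k}^{m'-1}\gamma^-_t,\qquad
Y=\sum_{m\le k}f_m\prod_{t=m}^{k-1}\frac1{\gamma^+_t}.
\]
The ratio $G_{k+1,m}/G_{km}$ equals $\gamma_k^+$ for $m>k$ and $\gamma_k^-$ for
$m\le k$. Therefore
\begin{equation}\label{eq:mix}
\frac{u_{k+1}}{u_k}=\pi\gamma^+_k+(1-\pi)\gamma^-_k,\qquad \pi=\frac{X}{X+Y}.
\end{equation}
Let $i<i'$. We compare $X_{i'}Y_i$ with $X_iY_{i'}$ term by term. For
$m\le k<m'$, the ordering of the feeds gives
$f_{i'm'}f_{im}\ge f_{im'}f_{i'm}$. The product in $X$ is at least as large for
$i'$ as for $i$, and the product in $Y$ is at least as large for $i$ as for $i'$.
So $X_{i'}Y_i\ge X_iY_{i'}$, that is, $\pi_{i'}\ge\pi_i$. Since
$\gamma_k^+>\gamma_k^-$, it follows that~\eqref{eq:mix} is nondecreasing in $i$,
and increasing in the strictly ordered case.

The same is then true of $\rho_i=\nu_{k+1}(i)/\nu_k(i)$. The lemma follows from
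the identity
\[
\avg{\nu_{k+1}}{g}-\avg{\nu_k}{g}
=\sum_{i<i'}\nu_k(i)\,\nu_k(i')\,(\rho_{i'}-\rho_i)(g_{i'}-g_i).\qedhere
\]
\end{proof}

Let $E$ be the diagonal matrix with entries $E_k$. Let $\Sigma$ be the matrix of
partial sums, so $\Sigma_{mk}=1$ for $k\le m$ and $\Sigma_{mk}=0$ otherwise. The
coordinates mentioned in the introduction are $\Sigma E\,\delta\tau$.

\begin{lemma}\label{lm:factor}
Suppose that either (a) the feeds and the stripping factors are ordered, or
(b) the stripping factors do not depend on $i$. Then the matrix~\eqref{eq:J}
factors as $J=C\,\Sigma E$, where $C$ satisfies the hypotheses of
Lemma~\ref{lm:contraction}. In particular, $\det J>0$.
\end{lemma}

\begin{proof}
Write $P_j$ and $Q_j$ for the vectors $(P_{ij})_i$ and $(Q_{ij})_i$. We have
$J=ME$, where $M_{jk}=\avg{\nu_k}{Q_j}$ for $k\le j$ and
$M_{jk}=-\avg{\nu_k}{P_j}$ for $k>j$. Put $M_{j,N+1}=0$ and
$C_{jk}=M_{jk}-M_{j,k+1}$. Then $M=C\Sigma$. The off-diagonal entries of $C$ are
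\[
C_{jk}=
\begin{cases}
\avg{\nu_k}{Q_j}-\avg{\nu_{k+1}}{Q_j} & \text{if } k<j,\\
\avg{\nu_{k+1}}{P_j}-\avg{\nu_k}{P_j} & \text{if } j<k<N,\\
-\avg{\nu_N}{P_j} & \text{if } j<k=N.
\end{cases}
\]
The third expression is negative. In case (a) the first two are nonpositive, by
Lemma~\ref{lm:ratio} applied to $g=Q_j$ and to $g=-P_j$. In case (b) they vanish,
since $P_j$ and $Q_j$ are constant vectors. The sum of row $j$ telescopes to
$M_{j1}=\avg{\nu_1}{Q_j}\ge1$. Finally, $\det J=\det C\cdot\prod_kE_k>0$.
\end{proof}

The next lemma needs no assumption on the feeds. Fix a bounded open box $\Omega$
that contains $I_1\times\dots\times I_N$.

\begin{lemma}\label{lm:degree}
For an ideal mixture and arbitrary feeds, $\deg(\Phi,\Omega,0)=1$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, replace $K_{ij}$ by $(K_{ij})^s(K_{1j})^{1-s}$, and let
$\Phi^{(s)}$ be the resulting map. Outside $I_j$, all the $K_{ij}$ lie strictly
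on the same side of $1$, and so do these geometric means. By
Lemma~\ref{lm:zeros}, all zeros of $\Phi^{(s)}$ lie in
$I_1\times\dots\times I_N$. So $\Phi=\Phi^{(1)}$ has the same degree as
$\Phi^{(0)}$.

At $s=0$ every component has the equilibrium ratio $K_{1j}$. So a zero must
satisfy $K_{1j}(\tau_j)=1$ for all $j$, which determines $\tau$. At this point
$S_{ij}=V_j/L_j$. The totals $(\sum_il_{ij},\sum_iv_{ij})$ and the flows
$(L_j,V_j)$ then solve the same system~\eqref{eq:linear}, with feed $F$. By
Lemma~\ref{lm:green} they are equal, so the point is a zero. Its Jacobian
determinant is positive by Lemma~\ref{lm:factor}(b).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
A column with an ideal mixture and ordered feeds has exactly one steady state,
for every choice of positive flows that satisfy~\eqref{eq:total}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:zeros}, the steady states are the zeros of $\Phi$, they lie in
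$\Omega$, and their stripping factors are ordered. By Lemma~\ref{lm:factor}(a),
each zero has a positive Jacobian determinant. So the number of zeros equals the
degree, which is $1$ by Lemma~\ref{lm:degree}.
\end{proof}

\begin{corollary}
A classical column with constant relative volatilities, or with Raoult's law and
non-crossing Clausius--Clapeyron vapor pressure curves, has exactly one steady
state for every reflux and boilup that give positive flows.
\end{corollary}

We next let the flows vary. By~\eqref{eq:total}, the vapor flows determine the
liquid flows through $L_j=V_{j-1}-V_N+\sum_{m\ge j}F_m$. Let $\mathcal A$ be the
open convex set of vectors $V\in\RR^N$ for which all the $V_j$ and $L_j$ are
positive. For $V\in\mathcal A$, let $D_i(V)=v_{1N}+\dots+v_{iN}$ be the amount of
the $i$ lightest components in the distillate at the steady state.

\begin{theorem}\label{thm:response}
Suppose that the mixture is ideal with all $\beta_i=1$, and that the feeds are
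ordered. Then for all $i$ and all $V,V'\in\mathcal A$,
\[
V\le V'\ \Longrightarrow\ D_i(V)\le D_i(V'),\qquad\text{and}\qquad
|D_i(V)-D_i(V')|\le\|V-V'\|_\infty .
\]
If $i<n$ and $a_{1j}>\dots>a_{nj}$ for every $j$, then $D_i$ is strictly
increasing in each $V_j$.
\end{theorem}

\begin{proof}
Put $\sigma_j=\tau_j+\log(V_j/L_j)$. The stripping factors
$S_{ij}=a_{ij}e^{\sigma_j}$ are ordered, and they depend on $\sigma$ alone. By
Theorem~\ref{thm:main}, the steady state is the unique $\sigma$ that solves
$\sum_iv_{ij}(\sigma)=V_j$ for all $j$. The left side has the invertible Jacobian
$C\Sigma E$. So $\sigma$ is a smooth function of $V$, with derivative
$(C\Sigma E)^{-1}$.

Let $\mu_k=\nu_k(1)+\dots+\nu_k(i)$, let $\mu_{N+1}=0$, and put
$\omega_k=\mu_k-\mu_{k+1}$. Lemma~\ref{lm:ratio}, applied to the indicator of
$\{i+1,\dots,n\}$, shows that $\omega\ge0$. Also $\sum_k\omega_k=\mu_1\le1$. By
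Lemma~\ref{lm:derivative} and $Q_N=1$, we have
$\partial D_i/\partial\sigma_k=E_k\mu_k=(\omega^{\top}\Sigma E)_k$. Hence the
gradient of $D_i$ with respect to $V$ is $\omega^{\top}C^{-1}$. By
Lemma~\ref{lm:contraction}, its entries are nonnegative and sum to at most $1$.
Integrating along the segment from $V$ to $V'$ gives the first two claims. Under
the last hypothesis every $\omega_k$ is positive. Since $C^{-1}$ has a positive
diagonal, every entry of the gradient is then positive.
\end{proof}

\begin{corollary}
Consider a classical column with $N\ge2$ and distinct constant relative
volatilities, and let $i<n$. At a fixed distillate rate, $D_i$ is strictly
increasing in the reflux. Consequently, at most one choice of reflux and boilup
sends prescribed amounts of the groups $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$ to
the distillate.
\end{corollary}

\begin{proof}
At fixed $V_N$, raising the reflux raises each of $V_1,\dots,V_{N-1}$ by the same
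amount, so Theorem~\ref{thm:response} gives the first claim. The two prescribed
amounts fix $V_N$ and $D_i$. These fix the reflux, and hence the boilup.
\end{proof}

\section{Unordered Feeds}\label{sec:unordered}

We now construct a steady state whose Jacobian determinant is negative. There are
four components, with $\beta_i=1$ and volatilities
\[
\alpha_1>\alpha_2=2>\alpha_3=\tfrac12>\alpha_4 .
\]
Components $1$ and $3$ are fed to the bottom stage, and components $2$ and $4$ to
the top stage. So only the pair $2,3$ violates the ordering of the feeds. We
begin with an auxiliary cascade of four stages, in which the relative
volatilities depend on the stage.

\begin{lemma}\label{lm:four}
Let $N=4$, and give a component of volatility $\alpha$ the stripping factors
\[
(S_1,S_2,S_3,S_4)=(\alpha,\ \alpha^3/w,\ w\alpha^3,\ \alpha^2),
\]
so that $(r_0,\dots,r_4)$ is proportional to
$(1,\alpha^{-1},w\alpha^{-4},\alpha^{-7},\alpha^{-9})$. One can choose $w$,
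$\alpha_1$, $\alpha_4$ and the four feed rates so that the matrix~\eqref{eq:J}
has a negative determinant.
\end{lemma}

\begin{proof}
The matrix is a sum of contributions, one from each component. We add the
components in three steps. At each step $J_1,\dots,J_4$ denote the columns of the
sum so far, and $e_4$ is the last unit vector.

{\em Components $2$ and $3$.} Feed both at rate $1$, and let $w\to\infty$. For
either of them, $h_1,h_2,1-h_3,1-h_4$ are of exact order $1/w$. Component $3$ has
$u_k=h_1(1-h_k)$, so $u_2$ is of order $1/w$ and $u_3$ is of order $1/w^2$.
Component $2$ has $u_k=h_k(1-h_4)$, so the orders are reversed. By~\eqref{eq:PQ},
\[
P_1=\alpha,\qquad P_2\to0,\qquad Q_2\to1,\qquad Q_3=1+\alpha^{-2}.
\]
In the first three rows, a component contributes $u_2(-P_1,Q_2,Q_3)$ to $J_2$ and
$u_3(-P_1,-P_2,Q_3)$ to $J_3$. So component $3$ dominates $J_2$ and component $2$
dominates $J_3$. After division by a positive factor, $\det[\one,J_2,J_3,e_4]$
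tends to
\[
\det\begin{pmatrix}1&-1/2&-2\\ 1&1&0\\ 1&5&5/4\end{pmatrix}=-\frac{49}{8}.
\]
Fix $w$ so large that $\det[\one,J_2,J_3,e_4]<0$.

{\em Component $4$.} Feed it at rate $f=\alpha^{-5/2}$, and let
$\alpha=\alpha_4\to0$. For small $\alpha$ the $r_k$ increase with $k$, and we
have $r_4\to1$ and $P_k\sim S_k\to0$. Also $u_k=fh_k(1-h_4)=fr_4r_kP_k$. Since
$r_kQ_j\le1$ for $k\le j$, and $r_kP_j\le1$, the contribution to $J_k$ is
$O(fS_k)$. For $k=2,3$ this is $O(\alpha^{1/2})$. The contribution to $J_4$ is
$u_4(-P_1,-P_2,-P_3,1)$, where $u_4\sim\alpha^{-1/2}\to\infty$. So $J_2$ and
$J_3$ tend to their previous values, and $J_4/u_4\to e_4$. Fix $\alpha_4<1/2$ so
small that $\det[\one,J_2,J_3,J_4]<0$.

{\em Component $1$.} Feed it at rate $f=\alpha^{3/2}$, and let
$\alpha=\alpha_1\to\infty$. Now the $r_k$ decrease with $k$, and we have
$r_0\to1$ and $Q_j\to1$. Also $u_k=fh_1(1-h_k)=fr_0r_kQ_k\sim fr_k$. Since
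$P_j\le1/r_j\le1/r_{k-1}$ for $j<k$, the contribution to $J_k$ is
$O(fr_k/r_{k-1})=O(f/S_k)$. For $k\ge2$ this is $O(\alpha^{-1/2})$. The
contribution to $J_1$ is $u_1(Q_1,\dots,Q_4)$, where
$u_1\sim\alpha^{1/2}\to\infty$. So $J_2,J_3,J_4$ tend to their previous values,
and $J_1/u_1\to\one$. For large $\alpha_1$ we get $\det[J_1,J_2,J_3,J_4]<0$.
\end{proof}

A run of $d$ stages with very large flows between them acts like one stage with
volatilities $\alpha_i^d$. This lets us realize the cascade with constant
relative volatilities.

\begin{theorem}\label{thm:example}
There is a column with nine stages, two feeds and four components of constant
relative volatility that has more than one steady state.
\end{theorem}

\begin{proof}
Take $w$, the volatilities and the feed rates from Lemma~\ref{lm:four}, and let
the feeds enter stages $1$ and $9$. Let $Z=\{2,3,5,6,8\}$. For $\epsilon>0$ put
\[
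W_0=W_1=W_7=W_9=1,\qquad W_4=w,\qquad W_m=\epsilon\quad(m\in Z).
\]
Solve~\eqref{eq:linear} with $S_{ij}=\alpha_iW_{j-1}/W_j$, and define
$L_j=\sum_il_{ij}$ and $V_j=\sum_iv_{ij}$. These flows are positive and
satisfy~\eqref{eq:total}. The column with these flows and with
$K_{ij}(\tau)=\alpha_ie^{\tau}$ has a steady state at
$e^{\tau_j}=L_jW_{j-1}/(V_jW_j)$. We claim that $\det J<0$ there if $\epsilon$ is
small.

We have $r_{ik}=W_k\alpha_i^{-k}/R_i$, where $R_i=\sum_kW_k\alpha_i^{-k}$. Let
$\tilde J_{jk}=W_jJ_{jk}$. By~\eqref{eq:PQ} and~\eqref{eq:J},
\[
\tilde J_{jk}=\sum_iR_i\alpha_i^{j}u_{ik}(1-h_{ij})\quad(k\le j),\qquad
\tilde J_{jk}=-\sum_iR_i\alpha_i^{j}u_{ik}h_{ij}\quad(k>j).
\]
These expressions are continuous at $\epsilon=0$. So it suffices to show that
$\det\tilde J<0$ at $\epsilon=0$.

There, for $m\in Z$, we have $h_{i,m+1}=h_{im}$, and hence $u_{i,m+1}=u_{im}>0$.
So column $m$ minus column $m+1$ of $\tilde J$ has a single nonzero entry, namely
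$\sum_iR_i\alpha_i^mu_{im}>0$, in row $m$. Subtract column $m+1$ from column $m$
for each $m\in Z$, in increasing order. This shows that $\det\tilde J$ is a
positive multiple of the principal minor on the indices $1,4,7,9$. The nonzero
resistances $r_{i0},r_{i1},r_{i4},r_{i7},r_{i9}$ are exactly those of
Lemma~\ref{lm:four}. So the values of $h$ and $u$ on stages $1,4,7,9$ are those
of the four stages of that lemma. The principal submatrix is therefore the matrix
of Lemma~\ref{lm:four}, with its second row multiplied by $w$. Its determinant is
negative, which proves the claim.

If this steady state were the only one, the degree of $\Phi$ would be $-1$. By
Lemma~\ref{lm:degree} the degree is $1$, so there is another steady state.
\end{proof}

\end{document}
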